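\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Parabolic cylinders over irrational rotations]{Parabolic cylinders over arbitrary irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boc Thaler, Bracci and Peters found parabolic cylinders for a class of automorphisms of $\C^2$ that act on an invariant line as a Diophantine rotation. For every irrational rotation number we give a necessary and sufficient condition for such a cylinder to exist. The cylinder is unique, its limit set is a disc $\D_\rho$ of explicit radius $\rho\le\infty$, and it is biholomorphic to $\C\times\D_\rho$. It follows that their theorem holds precisely for the rotation numbers with $\log\log q_{n+1}=O(q_n)$. For every other irrational rotation number there are parabolic cylinders biholomorphic to $\C\times\D$, which answers one of their questions.
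\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

In dimension two, the orbits in an invariant Fatou component can approach a rotating complex curve in its boundary. We study how this behavior depends on the arithmetic of the rotation. The components in question were introduced by Boc Thaler, Bracci and Peters \cite{BBP}.

\begin{definition}\label{def:cyl}
A {\sl parabolic cylinder} of an automorphism $F$ of $\C^2$ is an invariant non-recurrent Fatou component $\Omega$ such that
\begin{enumerate}
\item some isolated fixed point of $F$ lies in the closure of the $\omega$-limit set of $\Omega$,
\item $\Phi\circ F=\Phi+(1,0)$ for some univalent map $\Phi:\Omega\to\C^2$,
\item each limit map of $F$ on $\Omega$ has rank one.
\end{enumerate}
\end{definition}

We consider automorphisms of $\C^2$ of the form
\begin{equation}\label{form}
F(z,w)=\bigl(z+f(w)z^2+O(z^3),\ \lambda w+g(w)z+O(z^2)\bigr),\qquad f(0)\ne0,
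\end{equation}
where $\lambda=e^{2\pi i\theta}$, $\theta\in\R\setminus\Q$, the functions $f$ and $g(w)=\sum g_kw^k$ are entire, and $O(z^j)$ denotes $z^j$ times an entire function. Such a map rotates the axis $Z=\{0\}\times\C$. The main theorem of \cite{BBP} states that if $\theta$ is Diophantine and $g(w)=O(w^2)$, then $F$ has a parabolic cylinder biholomorphic to $\C^2$ on which all limit maps have image $Z$.

We drop both hypotheses. For $k\geq1$ put
\[
N_k=\frac{2}{|1-\lambda^k|},\qquad L_k=1+\log N_k,\qquad \kappa=-\frac{g'(0)}{\lambda f(0)},
\]
and define $\rho=\rho(F)\in[0,\infty]$ by
\begin{equation}\label{rho}
\rho=\begin{cases}
\Bigl(\limsup\limits_{k\to\infty}\,(|g_{k+1}|L_k)^{1/k}\Bigr)^{-1}&\text{if }\kappa=0,\\
\infty&\text{if }\kappa\in i\R\setminus\{0\},\\
0&\text{if }\Re\kappa\ne0.
\end{cases}
\end{equation}
We write $\D_\rho=\{|w|<\rho\}$, so that $\D_\infty=\C$, and $\D=\D_1$.

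\begin{theorem}\label{main}
Let $F$ be an automorphism of the form \eqref{form}, with $\theta$ any irrational number. Then $F$ has a parabolic cylinder whose $\omega$-limit set meets $Z$ if and only if $\rho>0$. In that case the cylinder is unique, it is biholomorphic to $\C\times\D_\rho$, and each limit map on it has image $\{0\}\times\D_\rho$.
\end{theorem}

This determines the exact range of validity of the theorem of \cite{BBP}. Let $q_n$ be the denominators of the continued fraction convergents of $\theta$, and consider the condition
\begin{equation}\label{arith}
\limsup_{n\to\infty}\frac{\log\log q_{n+1}}{q_n}<\infty.
\end{equation}

\begin{theorem}\label{sharp}
Let $\theta$ be irrational.
\begin{enumerate}
\item If \eqref{arith} holds, then every automorphism \eqref{form} with $g'(0)=0$ has a parabolic cylinder biholomorphic to $\C^2$ on which all limit maps have image $Z$.
\item If \eqref{arith} fails, then every value $\rho\in[0,\infty]$ is attained by an automorphism \eqref{form} with rotation number $\theta$ and $g(w)=O(w^2)$.
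\end{enumerate}
\end{theorem}

Condition \eqref{arith} is much weaker than the Brjuno condition, since it allows $q_{n+1}$ to be doubly exponential in $q_n$. By Theorem \ref{main}, no arithmetic condition is needed if $g$ is a polynomial with $g'(0)=0$, or if $\kappa\in i\R\setminus\{0\}$.

\subsection{Fatou components in several variables}

We use the conventions of \cite{BBP}. A {\sl limit map} on a domain is a locally uniform limit of a subsequence of the iterates $F^n$. The constant $\infty$ is admitted as a limit map, of rank zero. A {\sl Fatou component} $\Omega$ is a component of the largest open set on which the iterates are locally normal, and it is {\sl invariant} if $F(\Omega)=\Omega$. Its {\sl $\omega$-limit set} consists of the accumulation points in $\C^2$ of the orbits starting in $\Omega$. If this set is disjoint from $\Omega$, the component is {\sl non-recurrent}.

For moderately dissipative H\'enon maps, Lyubich and Peters \cite{LP} proved that a non-recurrent invariant component with bounded orbits is the basin of a semi-parabolic fixed point. Rank one limit sets in the boundary do occur for non-invertible maps, see \cite{BFP}.

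\subsection{Fatou components of holomorphic automorphisms}

Jupiter and Lilov \cite{JL} gave the first automorphisms of $\C^2$ with non-recurrent components whose limit maps have rank one. After \cite{BBP}, Reppekus \cite{Rep} constructed parabolic cylinders biholomorphic to $\C\times\C^*$, under a Brjuno condition. It is asked in \cite[Section 1.4]{BBP} whether a parabolic cylinder must be biholomorphic to $\C^2$ or to $\C\times\C^*$. Theorems \ref{main} and \ref{sharp} give a negative answer, because $\C\times\D$ carries non-constant bounded holomorphic functions. Hyperbolic limit sets in the line at infinity are known for escaping components, see \cite{Bel}.

Several features of \eqref{rho} have precedents. For $\Re\kappa<0$ the origin has a basin of attraction, by Bracci and Zaitsev \cite[Corollary 6.3]{BZ}. Purely imaginary exponents also keep orbits bounded in the construction of spiral domains, see \cite[Section 2]{Boc}. When $\kappa=0$, the motion of $\lambda^{-n}w_n$ along an orbit $(z_n,w_n)$ is modeled on a one-sided ergodic Hilbert transform, to which $g_{k+1}$ contributes with weight $\sum_n\lambda^{kn}/n=-\log(1-\lambda^k)$. This explains the logarithm in $L_k$. Convergence and divergence of these linear series were studied by Fan and Schmeling \cite{FS}.

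\subsection{Outline of the paper}

The coordinate changes of \cite{BBP} divide by $\lambda^k-1$ and may diverge in our setting. In Section \ref{sec:prelim} we instead estimate sums along the orbits of $F$ itself. In Section \ref{sec:comp} we construct the Fatou component, and we show that its limit set ends at radius $\rho$ by comparing $F$ with a flow over long intervals of time. In Section \ref{sec:coord} we identify the component with $\C\times\D_\rho$ and use Anders\'en--Lempert theory to conjugate $F$ to a translation. Section \ref{sec:ex} contains the examples and the proof of Theorem \ref{sharp}.

\section{Preliminaries}\label{sec:prelim}

Conjugating by $(z,w)\mapsto(f(0)z,w)$ we may assume that $f(0)=1$. Conjugation by $(z,w)\mapsto(z,w+cz)$ adds the constant $(1-\lambda)c$ to $g$, so we may also assume that $g(0)=0$. These changes fix $Z$ pointwise and preserve $\kappa$ and $\rho$. Write
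\[
b(w)=-\frac{g(w)}{\lambda w}=\sum_{k\ge0}b_kw^k,\qquad\text{so that}\quad b_0=\kappa,\quad |b_k|=|g_{k+1}|.
\]
The complement of $Z$ is invariant, and we use on it the coordinate $u=-1/z$. The orbit of a point $p$ is denoted by $p_n=(z_n,w_n)$, and $u_n=-1/z_n$. For bounded $w$ and large $|u|$, equation \eqref{form} gives
\begin{equation}\label{uw}
u_1=u+f(w)+O\Bigl(\frac1u\Bigr),\qquad
w_1=\lambda w\Bigl(1+\frac{b(w)}u\Bigr)+O\Bigl(\frac1{u^2}\Bigr).
\end{equation}
The errors are holomorphic in $(1/u,w)$. Hence $\partial u_1/\partial u=1+O(u^{-2})$ and $\partial w_1/\partial u=O(u^{-2})$, and the Jacobian determinant is
\begin{equation}\label{jac}
\frac{\partial(u_1,w_1)}{\partial(u,w)}=\lambda\Bigl(1+\frac{(wb(w))'}{u}+O\Bigl(\frac1{u^2}\Bigr)\Bigr).
\end{equation}
Logarithms and powers of $u$ are principal branches on $\{\Re u>0\}$.

\begin{lemma}\label{drift}
Given $r,\epsilon>0$, there are $R_0,C_0>0$ with the following property. If $|u_j|\ge R_0$ and $|w_j|\le r$ for $0\le j<n$, then
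\[
|u_n-u_0-n|\le\epsilon n+C_0.
\]
\end{lemma}

\begin{proof}
Choose a Taylor polynomial $1+\sum_{k=1}^df_kw^k$ within $\epsilon/2$ of $f$ on $\overline\D_r$, and let $P(w)=\sum_{k=1}^df_kw^k/(\lambda^k-1)$. By \eqref{uw}, if $R_0$ is large, then each increment of $u_j-P(w_j)$ is within $\epsilon$ of $1$, and $|w_n|\le r+1$. Take $C_0>2\max_{|w|\le r+1}|P|$.
\end{proof}

\begin{lemma}\label{bounded}
\begin{enumerate}
\item If the orbit of $p\notin Z$ is bounded and accumulates at a point of $Z$, then $u_n/n\to1$.
\item Let $D$ be a domain on which the iterates are locally uniformly bounded. If some orbit starting in $D$ accumulates at a point of $Z$, then $D\cap Z=\emptyset$ and $u_n/n\to1$ locally uniformly on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $|w_n|\le r$ for all $n$, and take $R_0,C_0$ from Lemma \ref{drift} with $\epsilon=1/2$. Suppose that $|u_n|<R_0$ for infinitely many $n$. The corresponding points $p_n$ lie in a compact subset of $\C^2\setminus Z$, so the numbers $u_{n+1}$ are bounded. If $n<n'$ are consecutive such indices, then
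\[
|u_j-u_{n+1}-(j-n-1)|\le\tfrac12(j-n-1)+C_0\qquad(n<j\le n').
\]
Taking $j=n'$ bounds $n'-n$, and then the inequality bounds every $u_j$. This is impossible for an orbit accumulating on $Z$. So $|u_n|\ge R_0$ for large $n$, and Lemma \ref{drift} gives $u_n\to\infty$. We can now apply that lemma to tails of the orbit with arbitrarily small $\epsilon$.

(2) Let $U\subset D$ be a neighborhood of the initial point of the given orbit on which $|w_n|\le r$ for all $n$, and take $R_0,C_0$ as above. There are $m\ge0$ and a non-empty open subset of $U\setminus Z$ on which $\Re u_m>R_0+C_0$. This follows from (1) if the initial point is not in $Z$, and is clear with $m=0$ otherwise. By induction, Lemma \ref{drift} gives $\Re u_{m+n}\ge R_0+n/2$ on this subset. By Vitali's theorem, $z_n\to0$ locally uniformly on $D$. Since $\partial z_n/\partial z=1$ on $Z$, we get $D\cap Z=\emptyset$. The last assertion follows from Lemma \ref{drift}.
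\end{proof}

We call an orbit segment $p_0,\dots,p_m$ {\sl $(r,R)$-admissible} if
\[
|w_n|\le r\quad\text{and}\quad\Re u_n\ge R+n/2\qquad(0\le n\le m).
\]
Its tail $p_a,\dots,p_m$ is then $(r,R+a/2)$-admissible, and $\sum|u_n|^{-2}=O(1/R)$. In the next two lemmas $r$ is fixed and $R$ is large in terms of $r$. Constants depend only on $F$ and $r$, and $o(1)$ denotes a quantity that tends to $0$ as $R\to\infty$, uniformly over admissible segments of all lengths.

\begin{lemma}\label{sums}
Let $M_k=L_k$ if $\kappa=0$, and $M_k=1$ otherwise. For every $(r,R)$-admissible segment and every $k\ge1$,
\[
\Bigl|\sum_{n=0}^{m-1}\frac{w_n^k}{u_n}\Bigr|\le Ckr^k\min\Bigl\{\frac{N_k}R,\ M_k\Bigr\}.
\]
\end{lemma}

\begin{proof}
Put $a_n=w_n^k/u_n$ and $I_k(l)=\sum_{n<l}a_n$ for $l\le m$. By \eqref{uw},
\[
|a_{n+1}-\lambda^ka_n|\le Ckr^k(R+n/2)^{-2}.
\]
Since $(1-\lambda^k)I_k(l)=a_0-a_l+\sum_{n<l}(a_{n+1}-\lambda^ka_n)$, we obtain
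\begin{equation}\label{abel}
|I_k(l)|\le Ckr^kN_k/R.
\end{equation}
Applied to the tail starting at $\lceil N_k\rceil$, this yields
\begin{equation}\label{tail}
|I_k(l)-I_k(\lceil N_k\rceil)|\le Ckr^k\qquad(\lceil N_k\rceil\le l\le m).
\end{equation}
For $l\le\lceil N_k\rceil$ we have $|I_k(l)|\le r^k\sum_{n<l}(R+n/2)^{-1}\le Cr^kL_k$. This settles the case $\kappa=0$.

Let $\kappa\ne0$, and let $A$ be the supremum of $|I_k(l)|/(kr^k)$ over $k\ge1$ and $l\le m$. It is finite, being at most $m/R$, and we must bound it independently of the segment. Choose $j_0\ge1$ with
\[
\sum_{j>j_0}(1+j)|b_j|r^j\le|\kappa|/2,
\]
and put $\delta=\frac12\min_{1\le j\le j_0}|1-\lambda^j|$. If $|1-\lambda^k|\ge\delta$, then $|I_k(l)|\le Ckr^k$ by \eqref{abel}.

Suppose that $|1-\lambda^k|<\delta$. Then $|1-\lambda^{k+j}|\ge\delta$ for $1\le j\le j_0$, so $|I_{k+j}(l)|\le Ckr^k$ for these $j$. Taylor's formula and \eqref{uw} give
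\[
w_{n+1}^k-w_n^k=(\lambda^k-1)w_n^k+k\lambda^k\frac{w_n^kb(w_n)}{u_n}+O\Bigl(\frac{k^2r^k}{|u_n|^2}\Bigr).
\]
Sum over $n<l$, where $l\le\min\{m,\lceil N_k\rceil\}$, and divide by $k$. Since $l\,|\lambda^k-1|\le4$ and $k+j\le k(1+j)$, we find
\[
|\kappa|\,|I_k(l)|\le Ckr^k+\sum_{j\ge1}|b_j|\,|I_{k+j}(l)|\le C'kr^k+\frac{|\kappa|}2Akr^k.
\]
Together with \eqref{tail}, this shows that $A\le C''+A/2$.
\end{proof}

\begin{lemma}\label{products}
If $\kappa=0$, assume that $r<\rho$. For an $(r,R)$-admissible segment put $\Pi_l=\prod_{n<l}(1+b(w_n)/u_n)$. Then
\begin{equation}\label{prod}
\Pi_m=\frac{u_m^\kappa}{u_0^{\kappa}}(1+o(1)),\qquad
\frac{\partial(u_m,w_m)}{\partial(u_0,w_0)}=\lambda^m\frac{u_m^\kappa}{u_0^{\kappa}}(1+o(1)),
\end{equation}
and
\begin{equation}\label{varconst}
\frac{w_m}{\lambda^m\Pi_m}=w_0+\sum_{n<m}\frac{O(|u_n|^{-2})}{\Pi_{n+1}}.
\end{equation}
\end{lemma}

\begin{proof}
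Let $h=\sum h_kw^k$ be either $b-\kappa f$ or $(wb)'-\kappa f$. Then $h_0=0$ and $\sum k|h_k|r^kM_k<\infty$. Indeed, if $\kappa=0$ this follows from $r<\rho$, and otherwise from the fact that $h$ is entire. By Lemma \ref{sums} and dominated convergence,
\[
\Bigl|\sum_{n<m}\frac{h(w_n)}{u_n}\Bigr|\le C\sum_{k\ge1}k|h_k|r^k\min\{N_k/R,M_k\}=o(1).
\]
Also $\sum_{n<m}f(w_n)/u_n=\log u_m-\log u_0+O(1/R)$ by \eqref{uw}. Taking logarithms of the factors of $\Pi_m$, and of the factors \eqref{jac} divided by $\lambda$, we obtain \eqref{prod}. For \eqref{varconst}, divide the formula for $w_{n+1}$ by $\lambda^{n+1}\Pi_{n+1}$ and sum.
\end{proof}

\section{Non-recurrent Fatou component}\label{sec:comp}

In this section we show that, for $\rho>0$, the set
\begin{equation}\label{Omega}
\Omega=\{p\in\C^2\setminus Z:\ z_n\to0\ \text{ and }\ \limsup|w_n|<\rho\}
\end{equation}
is a Fatou component, and that there is no other candidate for the cylinder in Theorem \ref{main}.

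If $\rho>0$, then $\Re\kappa=0$, and so $e^{-\pi|\kappa|/2}\le|u^\kappa|\le e^{\pi|\kappa|/2}$ for $\Re u>0$. In this case we use the coordinates $(u,v)$, where $v=u^{-\kappa}w$, and we put
\[
U_{R,s}=\{\Re u>R,\ |v|<s\},\qquad v_n=u_n^{-\kappa}w_n,\qquad J_n=\lambda^{-n}\frac{\partial(u_n,v_n)}{\partial(u,v)}.
\]

\begin{lemma}\label{petal}
Let $0<s<\rho$. There is $R_s>0$ such that for $R\ge R_s$ we have $U_{R,s}\subset\Omega$, and $\Re u_n\ge(R+n)/2$ on $U_{R,s}$. The limits
\[
\sigma=\lim_{n\to\infty}\lambda^{-n}v_n,\qquad J=\lim_{n\to\infty}J_n
\]
exist uniformly on $U_{R,s}$. Moreover $\lambda^{-n}v_n-v$ and $J_n-1$ tend to $0$ as $R\to\infty$, uniformly in $n$ and on $U_{R,s}$.
\end{lemma}

\begin{proof}
Since $\kappa=0$ or $\rho=\infty$, we can fix $r$ with $e^{\pi|\kappa|/2}s<r<\rho$. On $(r,R/2)$-admissible segments the products $\Pi_n$ are bounded away from $0$ and $\infty$, so Lemma \ref{products} gives
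\begin{equation}\label{almost}
\lambda^{-m}v_m=v_0+o(1),\qquad J_m=1+o(1).
\end{equation}
We claim that for large $R$ all segments starting in $U_{R,s}$ are $(r,R/2)$-admissible. This is clear for $m=0$. If it holds for $p_0,\dots,p_m$, then Lemma \ref{drift} with $\epsilon=1/2$ gives
\[
\Re u_{m+1}\ge R-C_0+\frac{m+1}2\ge\frac{R+m+1}2,
\]
while \eqref{uw} and \eqref{almost} give $|w_{m+1}|\le e^{\pi|\kappa|/2}s+o(1)<r$. This proves the claim.

It remains to show that the limits exist. The tail starting at $p_a$ is $(r,(R+a)/2)$-admissible. Applying \eqref{almost} to it, we see that $\lambda^{-m}v_m-\lambda^{-a}v_a\to0$ and $J_m/J_a\to1$ as $a\to\infty$, uniformly for $m\ge a$ and on $U_{R,s}$. So both sequences are uniformly Cauchy.
\end{proof}

The next two results are the obstructions corresponding to the third and the first line of \eqref{rho}.

\begin{lemma}\label{collapse}
If $\Re\kappa\ne0$, then every bounded orbit with $u_n/n\to1$ converges to the origin.
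\end{lemma}

\begin{proof}
For some $r$ and all large $a$, the segments $p_a,\dots,p_m$ are $(r,a/2)$-admissible. By \eqref{prod}, the product of the factors $1+b(w_j)/u_j$ over $a\le j<n$ has modulus comparable to $(n/a)^{\Re\kappa}$, uniformly in $a$ and $n$. If $\Re\kappa<0$, then \eqref{varconst} gives $|w_m|\le C(m/a)^{\Re\kappa}+C/a$. If $\Re\kappa>0$, it gives $|w_a|\le C(m/a)^{-\Re\kappa}+C/a$. In both cases let $m\to\infty$ and then $a\to\infty$.
\end{proof}

\begin{proposition}\label{obstruction}
Assume that $\kappa=0$ and $0\le\rho<\infty$. Let $D\subset\C^2\setminus Z$ be a domain on which the iterates are locally uniformly bounded and $u_n/n\to1$ locally uniformly. Then there is a limit map $(0,h)$ on $D$ such that either $h$ is constant or $|h|<\rho$ on $D$.
\end{proposition}

\begin{proof}
Let $k\to\infty$ along a sequence for which
\begin{equation}\label{extremal}
(|b_k|L_k)^{1/k}\to1/\rho\in(0,\infty].
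\end{equation}
Write $N=N_k$ and $a=\lceil N^{1/4}\rceil$. Since $b$ is entire, $L_k^{1/k}\to\infty$, and in particular $k\le\log N$ for large $k$. Passing to a subsequence, we may assume that $F^a$ converges on $D$ to a limit map $(0,h)$.

Suppose that $h$ satisfies neither alternative. Then $h$ is open, so there is $p^*\in D$ with $r_*:=|h(p^*)|>\rho$. Fix a closed ball $K\subset D$ centered at $p^*$, and $r$ such that $|w_n|\le r$ on $K$ for all $n$. Apply Rouch\'e's theorem on a line through $p^*$ on which $h$ is not constant. We obtain a disc $B$ centered at $h(p^*)$ that is contained in the image of $K$ under every holomorphic function close enough to $h$ on $K$. Below, $k$ is large, and the estimates are uniform in $k$ and on $K$.

\smallskip
\noindent{\sl Step 1: Averaging over a nearby rational rotation.}

Let $\zeta$ be the $k$-th root of unity nearest to $\lambda$, and let $q$ be its order. Then $|\lambda-\zeta|\le\pi/N$ and $q$ divides $k$. Also $q\to\infty$, because $\lambda$ is not a root of unity. Put
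\[
\tilde f(w)=\frac1q\sum_{j=0}^{q-1}f(\zeta^jw),\qquad
\tilde b(w)=\frac1q\sum_{j=0}^{q-1}b(\zeta^jw)=\sum_{j\ge1}b_{jq}w^{jq},
\]
and $X(w)=w\tilde b(w)/\tilde f(w)$. As $\tilde f\to1$ and $\tilde b\to0$ locally uniformly, $X$ is holomorphic near $\overline\D_{r+4}$, and
\[
\eta:=\max_{|w|\le r+4}(|X|+|X'|)\to0.
\]
Note that $X(\zeta w)=\zeta X(w)$ and that $X$ vanishes to order at least $q+1$ at $0$.

Let $a\le n\le N^{1/2}$. Then $|\lambda-\zeta|=O(n^{-2})$, so for $j\ge n$ we have
\begin{align*}
w_{j+1}&=\zeta w_j\bigl(1+b(w_j)/u_j\bigr)+O(n^{-2}),\\
\log u_{j+1}&=\log u_j+f(w_j)/u_j+O(n^{-2}).
\end{align*}
For $0\le j\le q$ it follows that $w_{n+j}=\zeta^jw_n+O(q/n)$ and $1/u_{n+j}=1/u_n+O(q/n^2)$. Summing the increments of $\zeta^{-j}w_{n+j}$ and of $\log u_{n+j}$, we get
\begin{equation}\label{block}
\begin{aligned}
w_{n+q}-w_n&=qw_n\tilde b(w_n)/u_n+O(q^2/n^2),\\
\log u_{n+q}-\log u_n&=q\tilde f(w_n)/u_n+O(q^2/n^2).
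\end{aligned}
\end{equation}

\smallskip
\noindent{\sl Step 2: The flow $X^t$ of the equation $\dot w=X(w)$ is defined on $B$ and bounded there by $r+2$ for $0\le t\le t_*:=\frac15\log N$.}

For complex $|t|\le3$ the map $X^t$ is defined on $\D_{r+3}$, moves points by at most $3\eta$, and is $e^{\eta|t|}$-Lipschitz. Moreover $X^t(w)=w+tX(w)+O(t^2)$. So \eqref{block} gives
\[
w_{n+q}=X^{\log u_{n+q}-\log u_n}(w_n)+O(q^2/n^2).
\]
To make the times real, put $y_n=X^{\log n-\log u_n}(w_n)$. This is a holomorphic function of the initial point, well defined because $u_n/n\to1$. We have $|y_n-w_n|\le\eta$ and
\[
y_{n+q}=X^{\log(1+q/n)}(y_n)+O(q^2/n^2).
\]
We claim that for $n=a,a+q,\ldots$, up to $N^{1/2}$, the trajectory $X^t(y_a)$ exists and stays in $\overline\D_{r+2}$ for $0\le t\le\log(n/a)$, and that
\[
e_n:=|y_n-X^{\log(n/a)}(y_a)|\le C\Bigl(\frac na\Bigr)^{\eta}\sum_{i\ge0,\ a+iq<n}\frac{q^2}{(a+iq)^2}.
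\]
The right-hand side is at most $2CN^\eta q/a$, which tends to $0$ since $q\le\log N$. Hence, if the claim holds for $n$, the trajectory is in $\D_{r+1}$ at time $\log(n/a)$, and it continues in $\D_{r+2}$ for a further time $\log(1+q/n)$. Moreover $e_{n+q}\le(1+q/n)^\eta e_n+Cq^2/n^2$. The claim follows by induction. The last value of $n$ satisfies $\log(n/a)\ge t_*$, and $B\subset y_a(K)$ because $y_a\to h$. This completes Step 2.

\smallskip
\noindent{\sl Step 3: Estimate of $b_k$.}

By symmetry, Step 2 holds on each disc $\zeta^jB$. For large $k$ these discs cover the circle $|w|=r_*$. As long as all trajectories starting in $\overline\D_{r_*}$ remain in $\D_{r+3}$ and $t\le t_*$, the maximum principle shows that they remain in $\overline\D_{r+2}$. By continuity, $X^t$ is therefore defined on $\overline\D_{r_*}$ and bounded by $r+2$ for all $t\in[0,t_*]$. Since $X^t(w)-w$ vanishes to order at least $q+1$ at $0$, the Schwarz lemma gives
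\[
|X^t(w)-w|\le(2r+2)(|w|/r_*)^{q+1}.
\]
Fix $s\in(\rho,r_*)$. By the Cauchy estimates, $|(X^t)'-1|\le1/2$ on $\overline\D_s$ for large $k$ and all $t\in[0,t_*]$. The identity $X\circ X^t=(X^t)'X$ implies
\[
X^{t_*}(w)-w=X(w)\int_0^{t_*}(X^t)'(w)\,dt.
\]
Therefore $t_*|X|\le4r+4$ on $\overline\D_s$, and $t_*|\tilde b|$ is bounded on $|w|=s$. As $q$ divides $k$, the coefficient of $w^k$ in $\tilde b$ is $b_k$. So $|b_k|L_ks^k$ is bounded. Since $s>\rho$, this contradicts \eqref{extremal}.
\end{proof}

\begin{proposition}\label{component}
\begin{enumerate}
\item If $\rho>0$, then $\Omega$ is an invariant non-recurrent Fatou component. The function $\sigma$ extends to a holomorphic surjection $\Omega\to\D_\rho$ with $\sigma\circ F=\lambda\sigma$, and every limit map on $\Omega$ has the form $(0,\mu\sigma)$ with $|\mu|=1$.
\item Let $\Omega'$ be a Fatou component whose $\omega$-limit set meets $Z$ and on which all limit maps have rank one. Then $\rho>0$ and $\Omega'=\Omega$.
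\end{enumerate}
\end{proposition}

\begin{proof}
{\sl Step 1: The set $\Omega$ and its limit maps, for $\rho>0$.}

Clearly $F(\Omega)=\Omega$. If $p\in\Omega$, then $u_n/n\to1$ by Lemma \ref{bounded}, so $|u_n^\kappa|\to1$. Thus for $\limsup|w_n|<s<\rho$ the orbit eventually stays in $U_{R_s,s}$. With $U=\bigcup_{s<\rho}U_{R_s,s}$ we obtain
\[
\Omega=\bigcup_{n\ge0}F^{-n}(U).
\]
The set $U$ is open and connected, and it meets $F^{-1}(U)$. So $\Omega$ is a domain, on which the iterates are locally uniformly bounded.

By Lemma \ref{petal}, $\sigma=\lim\lambda^{-n}v_n$ exists locally uniformly on $\Omega$ and satisfies $\sigma\circ F=\lambda\sigma$. Since $w_n-\lambda^nn^\kappa\sigma\to0$, we have $|\sigma|=\lim|w_n|<\rho$, and every limit map is $(0,\mu\sigma)$ with $|\mu|=1$. For each $s<\rho$, the difference $\sigma-v$ is arbitrarily small on $U_{R,s}$ when $R$ is large. Hence $\sigma(\Omega)=\D_\rho$ by Rouch\'e's theorem.

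\smallskip
\noindent{\sl Step 2: If $\Omega'$ is as in (2), then $\rho>0$ and $\Omega'\subset\Omega$.}

Since $\infty$ is not a limit map, the iterates are locally uniformly bounded on $\Omega'$, and Lemma \ref{bounded}(2) applies. By Lemma \ref{collapse}, $\Re\kappa=0$. If $\rho=\infty$, then $\Omega'\subset\Omega$ by \eqref{Omega}. Otherwise $\kappa=0$, and Proposition \ref{obstruction} provides a limit map $(0,h)$ with $|h|<\rho$ on $\Omega'$. Thus $\rho>0$, and the orbit of any $p\in\Omega'$ enters $U_{R_s,s}$ when $|h(p)|<s<\rho$. So $p\in\Omega$.

\smallskip
\noindent{\sl Step 3: Conclusion.}

Let $\rho>0$, and let $\Omega'$ be the Fatou component containing $\Omega$. By Step 1 and the identity principle, every limit map on $\Omega'$ is non-constant and takes values in $Z$. Step 2 gives $\Omega'=\Omega$. This component is disjoint from $Z$, so it is non-recurrent. This proves (1), and (2) now follows from Step 2.
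\end{proof}

\section{Fatou coordinates}\label{sec:coord}

Throughout this section $\rho>0$. We first conjugate $F$ on $\Omega$ to a skew product, and then conjugate the skew product to
\[
\chi(x,y)=(x+1,\lambda y).
\]

\begin{proposition}\label{skew}
There is a biholomorphism $(\xi,\sigma):\Omega\to\C\times\D_\rho$ that conjugates $F$ to
\[
T(x,y)=(x+\phi(y),\lambda y),
\]
where $\phi$ is holomorphic on $\D_\rho$ and $\phi(0)=1$.
\end{proposition}

\begin{proof}
Fix $0<s<s'<s''<\rho$, and write $\sigma_v$ for the partial derivative in the coordinates $(u,v)$. By Lemma \ref{petal} and the Cauchy estimates, $\sigma-v$, $\sigma_v-1$ and $J-1$ tend to $0$ uniformly on $U_{R,s''}$ as $R\to\infty$. For large $R$, Rouch\'e's theorem shows that $(u,\sigma)$ maps
\[
W=\{p\in U_{R,s'}:|\sigma(p)|<s\}
\]
biholomorphically onto $\{\Re u>R\}\times\D_s$. We may also assume that $|J/\sigma_v-1|\le1/4$ on $W$ and that $|v_n|<s''$ on $W$ for all $n$. Every orbit in $\Omega_s=\{p\in\Omega:|\sigma(p)|<s\}$ eventually stays in $W$.

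Use $(u,\sigma)$ as coordinates on $W$. Since $\sigma\circ F^n=\lambda^n\sigma$, computing $du_n\wedge d(\sigma\circ F^n)$ in two ways gives
\[
\frac{\partial u_n}{\partial u}\Big|_{\sigma}=J_n\,\frac{\sigma_v\circ F^n}{\sigma_v}\longrightarrow\frac J{\sigma_v}
\]
uniformly on $W$. Hence $u_n(u,\sigma)-u_n(R+1,\sigma)$ converges locally uniformly to a holomorphic function $\psi$ on $W$ with $|\partial\psi/\partial u-1|\le1/4$. Since $s$ was arbitrary, it follows that
\[
d(p,p')=\lim_{n\to\infty}\bigl(u_n(p)-u_n(p')\bigr)
\]
exists for all $p,p'\in\Omega$ with $\sigma(p)=\sigma(p')$. It satisfies
\[
d(p,p')+d(p',p'')=d(p,p''),\qquad d(F(p),F(p'))=d(p,p').
\]
For $p,p'\in W$ in the same fiber of $\sigma$ we have $d(p,p')=\psi(p)-\psi(p')$, so
\begin{equation}\label{dist}
|d(p,p')-(u(p)-u(p'))|\le\tfrac14|u(p)-u(p')|.
\end{equation}

For $p'\in\Omega_s$, the function $d(\cdot,p')$ maps the fiber of $\sigma$ through $p'$ bijectively onto $\C$. Injectivity follows from \eqref{dist} after iterating into $W$. For surjectivity, let $t\in\C$. If $n$ is large, the fiber of $W$ through $F^n(p')$ contains the disc $|u-u_n(p')|\le2|t|+1$. By \eqref{dist} and Rouch\'e's theorem, this disc contains a point $p$ with $d(p,F^n(p'))=t$. Then $d(F^{-n}(p),p')=t$.

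Let $\gamma(y)\in W$ be the point with coordinates $(R+1,y)$, and put $\xi_s(p)=d(p,\gamma(\sigma(p)))$ on $\Omega_s$. This function is holomorphic, since locally it equals $\psi\circ F^n-\psi\circ F^n\circ\gamma\circ\sigma$ for a suitable $n$.

Now take $s_j\nearrow\rho$. On $\Omega_{s_j}$ the difference $\xi_{s_{j+1}}-\xi_{s_j}$ is a holomorphic function of $\sigma\in\D_{s_j}$. By successively adding polynomials in $\sigma$ to the functions $\xi_{s_j}$, we can make this difference smaller than $2^{-j}$ on $\Omega_{s_{j-1}}$. The modified functions converge to a holomorphic function $\xi$ on $\Omega$, with $\xi(p)-\xi(p')=d(p,p')$ on every fiber. So $(\xi,\sigma):\Omega\to\C\times\D_\rho$ is a holomorphic bijection, hence a biholomorphism.

By invariance of $d$, the function $\xi\circ F-\xi$ is constant on fibers, so it equals $\phi\circ\sigma$ with $\phi$ holomorphic. If $\sigma(p)=0$, then $w_n\to0$, and
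\[
\phi(0)=d(F(p),p)=\lim(u_{n+1}-u_n)=f(0)=1.\qedhere
\]
\end{proof}

The equation $P(\lambda y)-P(y)=\phi(y)-1$ need not have a holomorphic solution, so in general $T$ is not conjugate to $\chi$ by a shear. We construct conjugacies on an exhausting family of invariant sets, and then correct them so that they converge. Let
\[
\Sigma_{\ell,s}=\{(x,y)\in\C^2:|\Im x|<\ell,\ |y|<s\}.
\]

\begin{lemma}\label{strips}
Let $0<s<\rho$. For all large $\ell$ there are an open set $V=T(V)$ with
\[
\D_{\ell/2}\times\D_s\subset V\subset\bigcup_{n\in\Z}T^n(\D_{4\ell}\times\D_s)
\]
and a biholomorphism $\Theta(x,y)=(H(x,y),y)$ from $V$ onto $\Sigma_{\ell,s}$, such that $\Theta\circ T=\chi\circ\Theta$ and $|\partial_xH-1|\le1/10$ on $V$.
\end{lemma}

\begin{proof}
Write $T^n(x,y)=(x+S_n(y),\lambda^ny)$ for $n\in\Z$. As in Lemma \ref{drift}, for each $\epsilon>0$ we have
\begin{equation}\label{birk}
|S_n(y)-n|\le\epsilon|n|+C_\epsilon\qquad(|y|\le s,\ n\in\Z).
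\end{equation}
Let $\mathcal E(x)=\pi^{-1/2}\int_0^xe^{-t^2}dt$. In the two sectors $|\Im x|\le\pm\frac12\Re x$ we have $\mathcal E(x)=\pm\frac12+O(e^{-(\Re x)^2/2})$. So the series
\[
H(x,y)=\sum_{n\in\Z}\Bigl[\mathcal E\Bigl(\frac{x+S_n(y)}\ell\Bigr)-\mathcal E\Bigl(\frac n\ell\Bigr)\Bigr]
\]
converges locally uniformly on $\C\times\overline\D_s$, and
\[
H\circ T-H=\sum_{n\in\Z}\Bigl[\mathcal E\Bigl(\frac{n+1}\ell\Bigr)-\mathcal E\Bigl(\frac n\ell\Bigr)\Bigr]=1.
\]
Thus $\Theta=(H,y)$ satisfies $\Theta\circ T=\chi\circ\Theta$, and $\partial_xH$ is $T$-invariant. Next,
\[
\frac{H(\ell x,y)}\ell=\int_\R\Bigl[\mathcal E\Bigl(x+\frac{S_{\lfloor\ell t\rfloor}(y)}\ell\Bigr)-\mathcal E\Bigl(\frac{\lfloor\ell t\rfloor}\ell\Bigr)\Bigr]dt.
\]
Let $|x|\le5$, $|y|\le s$ and $\ell\ge1$. By \eqref{birk}, both arguments of $\mathcal E$ are within $|t|/10+C$ of $t$, so the integrand is $O(e^{-t^2/4})$. For fixed $t$ it converges to $\mathcal E(x+t)-\mathcal E(t)$ as $\ell\to\infty$, uniformly in $(x,y)$. The integral of this limit is $x$, as one sees by differentiating in $x$. So $H(\ell x,y)/\ell\to x$ uniformly. For large $\ell$ we therefore have
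\[
|H-x|\le\ell/10,\quad|\partial_xH-1|\le1/10,\quad|\phi|\le\ell
\qquad\text{on }\overline\D_{4\ell}\times\overline\D_s.
\]

Let $B=\{(x,y)\in\Sigma_{\ell,s}:|\Re x|<\ell\}$ and $Q=\Theta^{-1}(B)\cap(\D_{4\ell}\times\D_s)$. By Rouch\'e's theorem $\Theta:Q\to B$ is bijective. Also
\[
\D_{\ell/2}\times\D_s\subset Q\subset\D_{2\ell}\times\D_s.
\]
In particular, if $p\in Q$ and $\chi(\Theta(p))\in B$, then $T(p)\in Q$.

Put $V=\bigcup_{n\in\Z}T^n(Q)$. Then $\Theta(V)=\Sigma_{\ell,s}$, and only injectivity remains. Suppose that $\Theta(T^n(p))=\Theta(p')$ with $p,p'\in Q$ and $n\ge0$. The points $\chi^j(\Theta(p))$ lie in $B$ for $j=0$ and $j=n$, hence for all $0\le j\le n$. By induction $T^n(p)\in Q$, and so $T^n(p)=p'$.
\end{proof}

We use the Anders\'en--Lempert theorem \cite{AL,FR} in the form due to Varolin \cite{V}, who also proved that $\C^*\times\C$ has the density property. See also \cite[Section 2]{KK}. An open set is called Runge in $Y$ if its holomorphic functions are locally uniform limits of holomorphic functions on $Y$.

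\begin{theorem}[\cite{AL,FR,V}]\label{AL}
Let $Y=\C^*\times\C$, let $D\subset Y$ be a Stein domain, and let $\tau_t:D\to Y$, $t\in[0,1]$, be a smooth isotopy of univalent maps, with $\tau_0$ the inclusion. If every $\tau_t(D)$ is Runge in $Y$, then $\tau_1$ is a locally uniform limit on $D$ of automorphisms of $Y$.
\end{theorem}

\begin{lemma}\label{approx}
Let $\eta$ be holomorphic on $\Sigma=\Sigma_{\ell,s}$, with $\eta\circ\chi=\eta$ and $|\partial_x\eta|\le1/4$. Then $\tau(x,y)=(x+\eta(x,y),y)$ is a locally uniform limit on $\Sigma$ of automorphisms of $\C^2$ that commute with $\chi$.
\end{lemma}

\begin{proof}
The map $\varpi(x,y)=(e^{2\pi ix},e^{-2\pi i\theta x}y)$ is a universal covering of $Y$, with deck group generated by $\chi$. The domain
\[
\varpi(\Sigma)=\{(x',y')\in Y:\ \bigl|\log|x'|\bigr|<2\pi\ell,\ |x'|^\theta|y'|<s\}
\]
is pseudoconvex, hence Stein. For $t\in[0,1]$ put $\gamma_t=x+t\eta$ and $\tau_t=(\gamma_t,y)$. These maps commute with $\chi$. They are univalent, because $|\partial_x\gamma_t-1|\le1/4$ and strips are convex. So they descend to an isotopy of univalent maps $\varpi(\Sigma)\to Y$.

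To check the Runge property, we must approximate a $\chi$-invariant holomorphic function $h$ on $\tau_t(\Sigma)$ by $\chi$-invariant entire functions. We use Gaussian convolution along curves, as in Baouendi and Treves \cite{BT}. For $\epsilon>0$ and real $|c|<\ell$, put
\[
h_\epsilon(x,y)=\frac1{\epsilon\sqrt\pi}\int_{\R+ic}h(\tau_t(\zeta,y))\,
e^{-(x-\gamma_t(\zeta,y))^2/\epsilon^2}\,\partial_\zeta\gamma_t(\zeta,y)\,d\zeta.
\]
By invariance, $\eta$, $h\circ\tau_t$ and $\partial_x(h\circ\tau_t)$ are bounded on $\Sigma_{\ell',s'}$ whenever $\ell'<\ell$ and $s'<s$. So $h_\epsilon$ is holomorphic on $\C\times\D_s$, and by Cauchy's theorem it does not depend on $c$. The substitution $\zeta\mapsto\zeta+1$ shows that $h_\epsilon\circ\chi=h_\epsilon$.

To evaluate $h_\epsilon$ at $\tau_t(x_0,y)$, integrate over $\zeta=x_0+a$, $a\in\R$. We have $\gamma_t(\zeta,y)-\gamma_t(x_0,y)=a(1+\delta)$ with $|\delta|\le1/4$, and $\Re(1+\delta)^2\ge1/3$. Thus the kernel multiplying $h\circ\tau_t$ is bounded by $\epsilon^{-1}e^{-a^2/(3\epsilon^2)}$. Its integral is $1$. It follows that $h_\epsilon-h=O(\epsilon)$ on $\tau_t(\Sigma_{\ell',s'})$. Finally, the Taylor polynomials of $h_\epsilon$ with respect to $y$ are entire and $\chi$-invariant, and they converge to $h_\epsilon$ locally uniformly on $\C\times\D_s$. This proves the Runge property.

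By Theorem \ref{AL}, the map induced by $\tau$ is a limit of automorphisms of $Y$. Lift these to automorphisms $\alpha_\nu$ of $\C^2$ with $\alpha_\nu(0)\to\tau(0)$. Since $\Sigma$ is connected, $\alpha_\nu\to\tau$ locally uniformly on $\Sigma$. We have $\alpha_\nu\circ\chi=\chi^{m_\nu}\circ\alpha_\nu$ for some integers $m_\nu$. Comparing first coordinates at the origin shows that $m_\nu=1$ for large $\nu$.
\end{proof}

The correction procedure in the next proof is the usual one for Runge exhaustions, compare \cite{W}.

\begin{proposition}\label{translation}
There is a univalent map $\Psi:\C\times\D_\rho\to\C^2$ such that $\Psi\circ T=\chi\circ\Psi$.
\end{proposition}

\begin{proof}
Choose $s_j\nearrow\rho$, and apply Lemma \ref{strips} with $\ell_{j+1}\ge8\ell_j$. This gives biholomorphisms $\Theta_j:V_j\to\Sigma_{\ell_j,s_j}$ with $V_j\subset V_{j+1}$. The compact sets $K_j=\overline\D_{\ell_j/4}\times\overline\D_{s_{j-1}}\subset V_j$ exhaust $\C\times\D_\rho$. The map $\tau_j=\Theta_{j+1}\circ\Theta_j^{-1}$ preserves $y$ and commutes with $\chi$, and the $x$-derivative of its first component is within $2/9$ of $1$. So Lemma \ref{approx} applies to it.

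We define $\Psi_j=\beta_j\circ\Theta_j$ inductively, where $\beta_j$ is an automorphism of $\C^2$ commuting with $\chi$, and $\beta_1$ is the identity. Given $\beta_j$, let $\alpha_\nu\to\tau_j$ be as in Lemma \ref{approx}. Since $\tau_j$ is univalent, $\alpha_\nu^{-1}\circ\tau_j$ converges locally uniformly to the identity. Taking $\beta_{j+1}=\beta_j\circ\alpha_\nu^{-1}$ with $\nu$ large, we can make
\[
\Psi_{j+1}=\beta_j\circ(\alpha_\nu^{-1}\circ\tau_j)\circ\Theta_j
\]
as close to $\Psi_j$ on $K_j$ as we wish.

Choose the errors so small that $\Psi_j$ converges locally uniformly on $\C\times\D_\rho$ to a map $\Psi$ with non-zero Jacobian at the origin. A limit of univalent maps is either univalent or has identically vanishing Jacobian, so $\Psi$ is univalent. The equation $\Psi_j\circ T=\chi\circ\Psi_j$ passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The necessity of $\rho>0$ and the uniqueness follow from Proposition \ref{component}(2). Let $\rho>0$. By Propositions \ref{component}(1) and \ref{skew}, $\Omega$ is an invariant non-recurrent Fatou component biholomorphic to $\C\times\D_\rho$, and all its limit maps have image $\{0\}\times\D_\rho$. In particular its $\omega$-limit set contains the origin. The origin is an isolated fixed point: by \eqref{form}, a nearby fixed point satisfies $z=0$ and then $\lambda w=w$. Finally, $(x,y)\mapsto(x,e^{-2\pi i\theta x}y)$ conjugates $\chi$ to the translation by $(1,0)$. Its composition with $\Psi\circ(\xi,\sigma)$ is the map $\Phi$ required in Definition \ref{def:cyl}.
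\end{proof}

\begin{remark}
Suppose that $\Re\kappa=0$ and $|\lambda^k-1|\ge c^k$ for some $c>0$ and all $k\geq1$, as is the case for Brjuno numbers. Then $\rho=\infty$, and $P(\lambda y)-P(y)=\phi(y)-1$ has an entire solution. We can take $\Psi(x,y)=(x-P(y),y)$, so that $\Phi$ maps onto $\C^2$, as in \cite{BBP}. Definition \ref{def:cyl} does not require surjectivity, and we do not know whether it can be achieved whenever $\rho=\infty$.
\end{remark}

\section{Examples}\label{sec:ex}

The distance from $q_n\theta$ to $\Z$ lies between $1/(2q_{n+1})$ and $1/q_{n+1}$, and no $k\theta$ with $1\le k<q_{n+1}$ is closer to $\Z$. Therefore
\begin{equation}\label{cf}
L_{q_n}=\log q_{n+1}+O(1),\qquad L_k\le L_{q_n}\quad(q_n\le k<q_{n+1}).
\end{equation}
So \eqref{arith} holds if and only if the sequence $L_k^{1/k}$ is bounded.

\begin{proof}[Proof of Theorem \ref{sharp}]
If \eqref{arith} holds and $g'(0)=0$, then $\rho=\infty$, because $g$ is entire. Thus (1) follows from Theorem \ref{main}.

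For (2), consider automorphisms of the form
\[
G(z,w)=\bigl(z+f(w)z^2+O(z^3),\ w+g(w)z+O(z^2)\bigr),
\]
and write $[G]=(f,g)$. These pairs add under composition. For $k\ge1$ and $c\in\C$, the map
\[
E_{k,c}(z,w)=\bigl(ze^{-kczw^k},\ we^{czw^k}\bigr)
\]
preserves $zw^k$. Hence it is an automorphism, with inverse $E_{k,-c}$, and
\[
[E_{k,c}]=(-kcw^k,\ cw^{k+1}).
\]
Let $S(z,w)=(z,w+1)$ and $A(z,w)=(z,we^{2z}+z)$, and put
\[
G_0=E_{1,1}\circ(S^{-1}\circ E_{1,-1}\circ S)\circ A.
\]
Then
\[
[G_0]=(-w,w^2)+(w+1,-(w+1)^2)+(0,2w+1)=(1,0).
\]
With $\Lambda(z,w)=(z,\lambda w)$, the map $\Lambda\circ G_0$ has $\rho=\infty$.

Now let $0\le\rho<\infty$. Since \eqref{arith} fails, there is an infinite set $\mathcal K$ of positive integers along which $L_k^{1/k}\to\infty$. For $k\in\mathcal K$ put
\[
c_k=\rho^{-k}L_k^{-1}\quad\text{if }\rho>0,\qquad c_k=L_k^{-1/2}\quad\text{if }\rho=0.
\]
Then $c_k^{1/k}\to0$, so the maps $E_{k,\pm c_k}$ converge locally uniformly to the identity along $\mathcal K$. We can therefore choose $k_1<k_2<\cdots$ in $\mathcal K$ inductively, so that the maps $G_j=E_{k_j,c_{k_j}}\circ G_{j-1}$ satisfy
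\[
\|G_j-G_{j-1}\|+\|G_j^{-1}-G_{j-1}^{-1}\|<2^{-j}
\]
on the ball of radius $j$. Both $G_j$ and $G_j^{-1}$ converge locally uniformly, so $G=\lim G_j$ is an automorphism. The map $F=\Lambda\circ G$ has the form \eqref{form}, with
\[
f(w)=1-\sum_jk_jc_{k_j}w^{k_j},\qquad g(w)=\lambda\sum_jc_{k_j}w^{k_j+1}.
\]
By \eqref{rho}, $\rho(F)=\rho$.
\end{proof}

The new behavior already occurs for the composition of five shears and overshears given in \cite[Section 5]{BBP}. That map is defined for every $\theta$, and has the form \eqref{form} with
\[
f(w)=e^{\lambda w},\qquad g(w)=1+\lambda w-e^{\lambda w}.
\]
Hence $1/\rho=\limsup\,(L_k/(k+1)!)^{1/k}$. Define $\theta$ recursively by the partial quotients
\[
a_{n+1}=\bigl\lceil\exp\bigl((q_n+1)!\bigr)\bigr\rceil.
\]
Then $\log q_{n+1}\sim(q_n+1)!$, and \eqref{cf} gives $\rho=1$. For this $\theta$ the map has a parabolic cylinder biholomorphic to $\C\times\D$, with limit set $\{0\}\times\D$. If $(q_n+1)!$ is replaced by its square, then $\rho=0$, and no parabolic cylinder of the map has an orbit accumulating on $Z$.

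\end{document}
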